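\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{co}[theorem]{Corollary}
\numberwithin{equation}{subsection}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\O{\mathcal O}
\def\gs{\mathfrak S}
\def\bE{\mathbf E}
\def\bC{\mathbf C}
\def\bW{\mathbf W}
\def\R{\mathcal R}
\def\ur{\mathrm{ur}}
\def\dR{\mathrm{dR}}
\def\perf{\mathrm{perf}}
\def\wt{\widetilde}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{On the towers and Frobenius lifts which admit Kisin modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the infinite extensions $L$ of a $p$-adic field $K$, and the Frobenius lifts $f$ on their norm fields, for which there is a theory of Kisin modules: all $F$-crystalline representations of $G_K$ have finite height over $L$ if and only if $L$ is obtained by iterating $f$. When the residue field is infinite, the same holds for overconvergence. We also prove that a $p$-adic representation of the Galois group of $k(\!(u)\!)$ with infinite monodromy is overconvergent for at most one Frobenius lift, up to isogeny.
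\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\Q_p$ with uniformizer $\varpi$ and residue field $\mathbf F_q$, and let $k\supseteq\mathbf F_q$ be a perfect field. Put $\O:=W(k)\otimes_{W(\mathbf F_q)}\O_F$, and let $K$ be a finite, totally ramified extension of $F_0:=\O[1/p]$. To describe representations of $G_K$ by power series, one restricts them to an infinite extension $L/K$ with norm field $\bE=k(\!(\bar u)\!)$ and lifts the Frobenius of $\bE$ to characteristic zero. Any $L$ and any lift will do for Fontaine's \'etale $\varphi$-modules \cite{Fo}. For $p$-adic Hodge theory, however, the Frobenius matrix has to converge on the open unit disk, or at least on an annulus. This is achieved for the cyclotomic tower in \cite{CC,Be04}, for the Kummer tower in \cite{Ki,GL}, and for Lubin--Tate towers in \cite{KR}. Cais and Liu \cite{CL} treat these examples together, by attaching Kisin modules to $F$-crystalline representations over the Frobenius-iterate extensions of \cite{CD}.

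In this paper we ask whether there are any other such theories. We show that no other tower has Kisin modules, and that a tower which has them has essentially one suitable Frobenius lift. We need some notation to make this precise.

Put $\gs:=\O[\![u]\!]$, let $A$ be the $\varpi$-adic completion of $\gs[1/u]$, and let $A^\dag\subset A$ consist of the series which converge on some annulus $\epsilon<|u|<1$. By a \emph{Frobenius lift} we mean a series $f\in A^\dag$ with $f\equiv u^q\bmod\varpi$. It defines an endomorphism $\varphi$ of $A$ which sends $u$ to $f$ and is the $q$-power Frobenius $\sigma$ on $\O$. An $F$-linear representation of $G_{\bE}$ is \emph{overconvergent} for $f$ if the (contravariant) \'etale $\varphi$-module of some lattice has a Frobenius matrix with entries in $A^\dag$. When $f\in\gs$, it has \emph{finite height} if these entries can be taken in $\gs$.

A \emph{tower} over $K$ is an algebraic extension $L/K$ with perfectoid completion, together with a $k$-linear identification of its tilt with the completed perfection of $\bE$. Thus $G_L=G_{\bE}$. Any infinite, totally ramified, strictly APF extension becomes a tower once we choose a uniformizer of its norm field \cite{Wi}. The lift $f$ embeds $A$ in the Witt vectors of the tilt, and Fontaine's map $\theta$ then gives, for all large $n$, elements
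$$\pi_n:=\theta(\varphi^{-n}(u))\in\widehat L,\qquad f^{\sigma^{-n-1}}(\pi_{n+1})=\pi_n.$$
We say that $L$ is \emph{$f$-iterate} if, for all large $n$, the element $\pi_n$ is algebraic over $F_0$ and is a uniformizer of $F_0(\pi_n)$. In that case $L=\bigcup_nF_0(\pi_n)$. The extensions $K_{\underline\pi}$ of \cite{CL} are of this kind, by \cite[Lemma 2.1.3]{CL}.

As in \cite{KR,CL}, an $F$-linear representation of $G_K$ is \emph{$F$-crystalline} if it is crystalline and its Hodge--Tate weights vanish at every embedding of $F$ other than the given one. We always take the remaining weights to be nonnegative, the Lubin--Tate character having weight $1$.

\begin{theorem}\label{thm-1}
Let $L$ be a tower over $K$ and $f\in\gs$ a Frobenius lift. The following are equivalent:
\begin{enumerate}
\item every $F$-crystalline representation of $G_K$ has finite height over $L$;
\item every two-dimensional $F$-crystalline representation of $G_K$ with Hodge--Tate weights in $\{0,1\}$ has finite height over $L$;
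\item $L$ is $f$-iterate.
\end{enumerate}
\end{theorem}

No Eisenstein polynomial is given in (1) or (2), and no relation between $f$ and $K$ is assumed. The conclusion persists under a much weaker hypothesis when $k$ is large:

\begin{theorem}\label{thm-2}
Assume that $k$ is infinite. Then Theorem $\ref{thm-1}$ holds for every Frobenius lift $f\in A^\dag$, with ``has finite height'' replaced by ``is overconvergent.''
\end{theorem}

For finite $k$, Theorem \ref{thm-2} applies to representations of the inertia group. We have not been able to decide whether representations of $G_K$ itself suffice in that case.

The implication $(3)\Rightarrow(1)$ is not new in substance. It is \cite[Theorem 1.0.1]{CL} when $q=p$ and $f\in u\O_F[u]$ is monic of degree $p$, and we prove it by the same method; see \cite{BS,Ph} for the prismatic approach. What is new is the converse. It has been expected that few towers lead to series in one variable (see the introduction of \cite{Ke13}). The earlier results in this direction which we know of \cite{Be14,CD,Po,Yu} concern lifts of the norm field carrying an action of $\mathrm{Aut}(L/K)$, and it is this action which provides the obstruction. They say nothing about a tower without automorphisms.

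Our third theorem concerns the choice of $f$, and does not involve $K$. Call two Frobenius lifts $f$ and $g$ \emph{isogenous} if there are $j\ge0$ and $h\in A$ with
$$h\equiv u^{q^j}\bmod\varpi\qquad\text{and}\qquad h^\sigma\circ f=g^{\sigma^j}\circ h,$$
and \emph{conjugate} if we may take $j=0$. Isogenous lifts have the same overconvergent representations, and for $q=p$ they are conjugate (Lemma \ref{lem-isog}). A representation of $G_{\bE}$ has \emph{finite monodromy} if the image of inertia is finite.

\begin{theorem}\label{thm-3}
Let $f$ and $g$ be Frobenius lifts which are not isogenous. An $F$-linear representation of $G_{\bE}$ is overconvergent for both $f$ and $g$ if and only if it has finite monodromy.
\end{theorem}

For example, $u^p$ and $(1+u)^p-1$ are not conjugate. So a representation of $G_{\bE}$ which comes both from a Kisin module and from a Wach module has finite monodromy. Tsuzuki \cite{Ts} proved that the monodromy is finite when the Frobenius and the connection are both overconvergent. Our proof rests on his theorem, and shows that a second Frobenius can take the place of the connection. In Dwork's terminology \cite{Dw,Wa}, a lift for which a given unit-root crystal has an overconvergent Frobenius matrix is \emph{excellent}. Thus Theorem \ref{thm-3} says that an excellent lift is unique up to isogeny at a point of infinite monodromy. There is a formal resemblance to the theorem of Adamczewski and Bell \cite{AB} on series which satisfy two independent Mahler equations.

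We deduce in \S\ref{sec-app} that a tower is $f$-iterate for at most one $f$ up to isogeny. We also show that over a Galois tower, a \emph{single} overconvergent representation of $G_K$ with infinite monodromy forces an open subgroup of $\Gal(L/K)$ to lift to characteristic zero. Finally, for $F=\Q_p$ and $k$ infinite, the theorem of Cherbonnier--Colmez fails over every totally ramified $p$-adic Lie extension of dimension at least two, for every Frobenius lift. Compare \cite{FX}, which treats Lubin--Tate towers with their standard lift.

We now describe the proofs. In \S\ref{sec-rings} we expand Witt vectors in monomials in the $\varphi^{-n}(u)$, in the manner of Tate's normalized traces. Theorem \ref{thm-3} is proved in \S\ref{sec-two}. The lifts $f$ and $g$ give two subrings $A_f$ and $A_g$ of the same ring of Witt vectors, and $\varphi^j(A_g)$ lies in $A_f$ modulo $\varpi^{m_j}$, where $m_j$ grows linearly. A coefficient of our expansion is then a \emph{derivation} of $\varphi^j(A_g)$ modulo $\varpi^{2m_j}$. Applying it to the matrix which compares the two $\varphi$-modules, we compute the connection modulo $\varpi^{m_j}$ and find that its poles have order $O(m_j)$. Theorems \ref{thm-1} and \ref{thm-2} are proved in \S\ref{sec-towers}. We write down the $\varphi$-module of the Kummer extension with logarithm $w$, using a function with a simple pole at $\theta$. Its overconvergence implies that of a series $\sum_n\sigma^n(w)b_n$. As $w$ varies, the independence of the $\sigma^n$ separates the terms. This shows that the pole is also the pole of a meromorphic function of one variable, and so is algebraic.

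\subsection*{Notation}
For a perfect $\mathbf F_q$-algebra $S$ we put $W_F(S):=W(S)\otimes_{W(\mathbf F_q)}\O_F$, with $q$-power Frobenius $\varphi$. A bar over an element denotes reduction modulo $\varpi$, and $v_F$ is the $\varpi$-adic valuation, with $v_F(\varpi)=1$. The valuation of a matrix is the least valuation of an entry. Representations are continuous and finite dimensional, and $G:=G_{\bE}$.

\section{Period rings}\label{sec-rings}

In this section we collect the estimates that we need. For the cyclotomic lift they are familiar from \cite{CC,Co}.

\subsection{Overconvergent Witt vectors}
Let $\bC$ be the completion of an algebraic closure $\bE^{\mathrm{alg}}$ of $\bE$, with valuation $v$ normalized by $v(\bar u)=1$. Put $\bW:=W_F(\bC)$, $\bW^+:=W_F(\O_{\bC})$ and $\wt A:=\bW^G$. The residue field of $\wt A$ is the completion of the perfection $\bE^\perf$. For $x=\sum_n\varpi^n[x_n]\in\bW$ and $\lambda\ge0$, set
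$$v_\lambda(x):=\inf_n\,(v(x_n)+\lambda n),\qquad v^{(m)}_\lambda(x):=\min_{n\le m}\,(v(x_n)+\lambda n).$$
We use the following standard facts \cite[Chapter 1]{FF}. Both functions are ultrametric and nondecreasing in $\lambda$, and both satisfy
$$v_\lambda(xy)\ge v_\lambda(x)+v_\lambda(y),\qquad v_{q\lambda}(\varphi(x))=q\,v_\lambda(x).$$
The $v^{(m)}_\lambda$, for $m\geq0$, define the weak topology. Let $\bW_\lambda$ be the ring on which $v_\lambda>-\infty$. For $\mu>\lambda$, the function $v_\mu$ is a valuation on $\bW_\lambda[1/p]$, and $v_\mu(x)$ is concave in $\mu$.

Put $\bW^\dag:=\bigcup_\lambda\bW_\lambda$, and call the elements of $\bW^\dag[1/p]$ \emph{overconvergent}. A family in $\bW$ is \emph{bounded} if $v_\lambda\ge-C$ on it for some fixed $\lambda$ and $C$. Expanding $(x/[\bar x])^{-1}$ as a geometric series shows that, for $C\ge0$,
\begin{equation}\label{eqn-inverse}
v_\lambda(x)\ge-C\ \text{ and }\ v(\bar x)\le C\quad\Longrightarrow\quad v_{\lambda+2C}(1/x)\ge-C.
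\end{equation}
In particular, $\bW^\dag[1/p]$ is a field.

\begin{lemma}\label{lem-reg}
Let $X,\Phi,\Theta$ be matrices over $\bW$ with $\varphi(X)=\Phi X+\Theta$. If $v_\lambda(\Phi)\ge-C$ and $v_\lambda(\Theta)\ge-C$, where $C\ge0$, then $v_\lambda(X)\ge-C$.
\end{lemma}

\begin{proof}
The number $c=v_\lambda^{(m)}(X)>-\infty$ satisfies $qc\ge v_\lambda^{(m)}(\varphi(X))\ge\min(c-C,-C)$. Hence $c\ge-C$ for every $m$.
\end{proof}

\subsection{$A$ as a subring of $\wt A$}\label{subsec-expand}
Fix a Frobenius lift $f$. The map $x\mapsto\varphi^{-1}(f(x))$ is a $\varpi$-adic contraction on the lifts of $\bar u$ to $W_F(\bE^\perf)$. Sending $u$ to its fixed point gives a $\varphi$-equivariant embedding $A\hookrightarrow W_F(\bE^\perf)$, as in \cite[\S2.1]{CL}. We identify $A$ with its image, which we denote by $A_f$ when $f$ varies. If $f\in\gs$, then $\gs\subset\bW^+$.

Put $u_n:=\varphi^{-n}(u)$ and $A_n:=\varphi^{-n}(A)$. The ring $W_F(\bE^\perf)$ is the $\varpi$-adic completion of $\bigcup_nA_n$. Write $\alpha\in\Z[1/p]$ as a finite sum $i_0+\sum_{n\ge1}i_nq^{-n}$, with $i_0\in\Z$ and $0\le i_n<q$ for $n\geq1$, and set $u^{[\alpha]}:=\prod_{n\ge0}u_n^{i_n}$.

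\begin{lemma}\label{lem-expand}
Every $x\in\wt A$ is uniquely a weakly convergent sum $\sum_\alpha x_\alpha u^{[\alpha]}$ with $x_\alpha\in\O$. There is $\lambda_f>0$ such that
$$v_\lambda(x)=\inf_\alpha\,(\alpha+\lambda v_F(x_\alpha))\qquad\text{for all }\lambda\ge\lambda_f.$$
If $f\in\gs$ and $x\in\bW^+$, then $x_\alpha=0$ for $\alpha<0$.
\end{lemma}

\begin{proof}
Write $f=u^q(1+\varpi h)$ with $h=\sum h_iu^i$, and choose $\lambda_f$ so that $i+\lambda_f(v_F(h_i)+1)\ge0$ for all $i$. Let $\lambda\ge\lambda_f$ and $y:=u/[\bar u]$, so that $y\equiv1\bmod\varpi$ and $\varphi(y)=y^q(1+\varpi h)$. We claim that $v^{(m)}_\lambda(y)\ge0$ for all $m$. This is clear for $m=0$. If it holds for $m-1$, then also $v^{(m-1)}_\lambda(y^{-1})\ge0$, and therefore $v^{(m)}_\lambda(\varpi h)\ge0$. Since $y^q\bmod\varpi^{m+1}$ depends only on $y\bmod\varpi^m$, we have $v^{(m)}_\lambda(y^q)\ge0$ as well. Thus $q\,v^{(m)}_\lambda(y)\ge v^{(m)}_\lambda(\varphi(y))\ge0$, as claimed. It follows that $v_\lambda(\varphi^{-n}(y)^{\pm1})\ge0$ for all $n\ge0$, and so $v_\lambda(u^{[\alpha]})=\alpha$.

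Given $x$, write $\bar x=\sum c_\alpha\bar u^\alpha$ with $c_\alpha\in k$, subtract $\sum[c_\alpha]u^{[\alpha]}$ from $x$, divide by $\varpi$, and repeat. This gives the expansion, whose uniqueness is seen modulo $\varpi$. If $v_\lambda(x)\ge c$, then the first step involves only $\alpha\ge c$ and leaves an element with $v_\lambda\ge c-\lambda$. By induction $\alpha+\lambda v_F(x_\alpha)\ge c$ for all $\alpha$. The opposite inequality is the ultrametric one. If $f\in\gs$ and $x\in\bW^+$, the whole process stays inside $\bW^+$.
\end{proof}

In particular $A\cap\bW^\dag=A^\dag$, and $A\cap\bW^+=\gs$ when $f\in\gs$. The ring $A_n$ consists of the sums supported on $q^{-n}\Z$. For $\alpha\in[0,1)$ and $n\ge1$, we define $A$-linear maps $\ell_\alpha:\wt A\to A$ and $\pr_n:\wt A\to A_n$ by
$$\ell_\alpha(x):=\sum_{i\in\Z}x_{\alpha+i}u^i,\qquad \pr_n(x):=\sum_{\alpha\in q^{-n}\Z\smallsetminus q^{1-n}\Z}x_\alpha u^{[\alpha]}.$$
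For $\lambda\ge\lambda_f$ we have $v_\lambda(\ell_\alpha(x))\ge v_\lambda(x)-1$ and $v_\lambda(\pr_n(x))\ge v_\lambda(x)$. Moreover $\pr_n(x)\to0$ weakly as $n\to\infty$. The image of $\pr_n$ is $\bigoplus_{0<i<q}A_{n-1}u_n^i$, so
\begin{equation}\label{eqn-shift}
\pr_n\circ\,\varphi=\varphi\circ\pr_{n+1}\qquad\text{for }n\ge1.
\end{equation}

\subsection{Period matrices}
Let $A^\ur\subset W_F(\bE^{\mathrm{alg}})$ be the $\varpi$-adic completion of the maximal unramified extension of $A$, so that $(A^\ur)^G=A$. Let $V$ be a representation of $G$, given in some basis by $\rho:G\to\GL_d(F)$. A \emph{period matrix} for $\rho$ is a matrix $P\in\GL_d(A^\ur[1/p])$ with $\tau(P)=P\rho(\tau)$ for all $\tau\in G$. It is unique up to left multiplication by $\GL_d(A[1/p])$.

Fontaine's equivalence (\cite[A1.2]{Fo}, \cite[\S1]{KR}) can be phrased as follows. If $\rho$ takes values in $\GL_d(\O_F)$, then it has a period matrix $P\in\GL_d(A^\ur)$. The matrices $\Phi=\varphi(P)P^{-1}$, for such $P$, are the Frobenius matrices of its \'etale $\varphi$-module. Every $\Phi\in\GL_d(A)$ arises in this way from some $\rho$.

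\begin{lemma}\label{lem-lattice}
We have $\GL_d(A[1/p])=\GL_d(\gs[1/p])\cdot\GL_d(A)$. Hence, if $\rho$ takes values in $\GL_d(\O_F)$ and $P$ is a period matrix for $\rho$, then $UP\in\GL_d(A^\ur)$ for some $U\in\GL_d(\gs[1/p])$.
\end{lemma}

\begin{proof}
We must show that every $A$-lattice $\Lambda\subset A[1/p]^d$ has a basis which is also a basis of $\gs[1/p]^d$. By scaling and induction we may assume that $\varpi A^d\subset\Lambda\subset A^d$. The image of $\Lambda$ in $\bE^d$ is spanned by part of a basis of $k[\![\bar u]\!]^d$. Lift this basis to $\gs^d$ and multiply the remaining vectors by $\varpi$.
\end{proof}

\begin{co}\label{co-period}
The representation $V$ is overconvergent if and only if it has a period matrix with overconvergent entries. If $V$ has finite height, it has a period matrix $P$ with entries in $\bW^+[1/p]$ such that $\varphi(P)P^{-1}$ has entries in $\gs$.
\end{co}

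\begin{proof}
The ``if'' part follows from Lemma \ref{lem-lattice} and the equality $A\cap\bW^\dag=A^\dag$. The rest follows from Lemma \ref{lem-reg}, where we take $\lambda=C=0$ in the case of finite height.
\end{proof}

\section{Comparing two Frobenius lifts}\label{sec-two}

In this section we prove Theorem \ref{thm-3}. We keep the notation $A=A_f$, $u$, $A_n$ and $\ell_\alpha$ for the objects attached to $f$. We write $y\in A_g$ for the lift of $\bar u$ with $\varphi(y)=g(y)$, and put $y_j:=\varphi^j(y)$.

\subsection{Isogenous lifts}
The element $y_j$ is the unique lift $x$ of $\bar u^{q^j}$ with $\varphi(x)=g^{\sigma^j}(x)$. So $f$ and $g$ are isogenous exactly when $\varphi^j(A_g)\subset A_f$ for some $j$, and they are conjugate exactly when $A_f=A_g$. The series $h$ in the definition is given by $y_j=h(u)$. It therefore lies in $A^\dag$, and in $\gs$ if $f,g\in\gs$. Differentiating at $u=0$ now shows that $u^p$ and $(1+u)^p-1$ are not conjugate.

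\begin{lemma}\label{lem-isog}
Isogeny is an equivalence relation, and isogenous lifts have the same overconvergent representations. If $q=p$, then isogenous lifts are conjugate.
\end{lemma}

\begin{proof}
Suppose that $\varphi^j(A_g)\subset A$. This extension is finite, so $u$ is algebraic over the Henselian field $\bigcup_n\varphi^{-n}(A_g)[1/p]$. As $u$ lies in the completion of this field, Krasner's lemma gives $u\in\varphi^{-n}(A_g)$ for some $n$. This proves symmetry, and transitivity is clear. If $P$ is an overconvergent period matrix for $g$, then $\varphi^j(P)$ is one for $f$.

Now let $q=p$, take $j$ minimal, and suppose that $j\ge1$. The different of $A$ over $\varphi(A)$ is generated by the derivative $f'$, and likewise for $g$. Computing the different of $A$ over $\varphi^{j+1}(A_g)$ through $\varphi(A)$ and through $\varphi^j(A_g)$, we get $v_F(f')=v_F(g')$. The element $x=y_{j-1}$ lies in $A_1$ but not in $A$. Its minimal polynomial $Q$ over $\varphi^j(A_g)$, which has degree $p$, is therefore also its minimal polynomial over $A$. On the one hand, $v_F(Q'(x))=v_F(g')$. On the other hand $x\in A+\varpi A_1$, so $Q'(x)$ lies in $\varpi^{p-1}$ times the different of $A_1/A$. This gives $v_F(g')\ge p-1+v_F(f')$, a contradiction.
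\end{proof}

\subsection{Recovering the connection}
Let $\rho:G\to\GL_d(\O_F)$ have period matrix $P_g\in\GL_d(A_g^\ur)$. The derivation $\partial=d/dy$ extends to $A_g^\ur$ and commutes with $G$. Thus $\Phi:=\varphi(P_g)P_g^{-1}$ and $N:=\partial(P_g)P_g^{-1}$ have entries in $A_g$, and
\begin{equation}\label{eqn-connection}
g'(y)\,\varphi(N)\,\Phi=\partial(\Phi)+\Phi N.
\end{equation}
Tsuzuki's theorem \cite[Theorem 4.2.6]{Ts} states that $\rho$ has finite monodromy if and only if $P_g$ can be chosen so that both $\Phi$ and $N$ are overconvergent. This gives the ``if'' part of Theorem \ref{thm-3}.

Assume from now on that $f$ and $g$ are not isogenous and that $\rho$ is overconvergent for both. By Corollary \ref{co-period} and Lemma \ref{lem-lattice}, we may choose overconvergent period matrices $P_f\in\GL_d(A_f^\ur)$ and $P_g\in\GL_d(A_g^\ur)$. We must show that $N$ is overconvergent.

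For $m\ge1$, consider the subring $S_m:=A+\varpi^m\wt A$. It consists of those $x$ with $\ell_\alpha(x)\equiv0\bmod\varpi^m$ for all $\alpha\ne0$. For such $\alpha$, the map $\ell_\alpha$ is $A$-linear and kills $A$. Hence
\begin{equation}\label{eqn-leibniz}
\ell_\alpha(xx')\equiv x\,\ell_\alpha(x')+\ell_\alpha(x)\,x'\bmod\varpi^{2m}\qquad\text{for }x,x'\in S_m.
\end{equation}
Let $m_j:=\min_{\alpha\neq0}v_F(\ell_\alpha(y_j))\ge1$ be the largest $m$ with $y_j\in S_m$. It is finite because $f$ and $g$ are not isogenous. Write $y_j=a+\varpi^{m_j}b$ with $a\in A$, and expand a series in $y_j$ to first order around $a$. We find that $\varphi^j(A_g)\subset S_{m_j}$, and that
\begin{equation}\label{eqn-chain}
\ell_\alpha(\varphi^j(x))\equiv\varphi^j(\partial x)\,\ell_\alpha(y_j)\bmod\varpi^{2m_j}\qquad\text{for }x\in A_g,\ \alpha\ne0.
\end{equation}

Write $g'(y)=\varpi^s\gamma$, where $s\ge1$ and $\gamma$ is an overconvergent unit. Taking $x=g(y)$ in \eqref{eqn-chain} shows that $m_{j+1}>m_j$. Fix $j_0$ with $m_{j_0}>s$, and fix $\ell=\ell_\alpha$ with $\alpha\neq0$ and $v_F(\ell(y_{j_0}))=m_{j_0}$. The same congruence shows, by induction on $j\ge j_0$, that
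\begin{equation}\label{eqn-eps}
m_{j+1}=m_j+s,\qquad \ell(y_j)=\varpi^{m_j}\epsilon_j,\qquad \epsilon_{j+1}\equiv\varphi^j(\gamma)\,\epsilon_j\bmod\varpi^{m_j-s},
\end{equation}
with $\epsilon_j\in A^\times$.

Put $Y:=P_gP_f^{-1}$ and $Y_j:=\varphi^j(Y)$. The matrix $Y$ is overconvergent. It is fixed by $G$, and so lies in $\GL_d(W_F(\bE^\perf))$.

\begin{lemma}\label{lem-formula}
For $j\ge j_0$, the matrix $N_j:=\ell(y_j)^{-1}\ell(Y_j)Y_j^{-1}$ has entries in $\wt A$, and $N_j\equiv\varphi^j(N)\bmod\varpi^{m_j}$.
\end{lemma}

\begin{proof}
Put $\Phi_j:=\varphi^j(\Phi)$ and $\Xi:=P_f\varphi(P_f)^{-1}\in\GL_d(A)$. Then
\begin{equation}\label{eqn-Y}
Y_{j+1}=\Phi_jY_j\,\varphi^j(\Xi).
\end{equation}
Modulo $\varpi^{m_j}$, the entries of $Y$ lie in some $A_n$. So $Y_i$ has entries in $S_{m_j}$ for large $i$. Since $\Phi_i^{-1}$ has entries in $S_{m_j}$ for all $i\ge j$, descending induction using \eqref{eqn-Y} shows that $Y_j$ has entries in $S_{m_j}$. Thus $N_j$ is integral.

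Apply $\ell$ to \eqref{eqn-Y}, use \eqref{eqn-leibniz} and \eqref{eqn-chain}, and multiply on the right by $Y_{j+1}^{-1}\Phi_j$. We obtain
$$\ell(y_{j+1})N_{j+1}\Phi_j\equiv\ell(y_j)\bigl(\varphi^j(\partial\Phi)+\Phi_jN_j\bigr)\bmod\varpi^{2m_j}.$$
As $\ell(y_{j+1})\equiv\varphi^j(g'(y))\ell(y_j)\bmod\varpi^{2m_j}$, division by $\ell(y_j)$ gives
$$\varphi^j(g'(y))N_{j+1}\Phi_j\equiv\varphi^j(\partial\Phi)+\Phi_jN_j\bmod\varpi^{m_j}.$$
Subtract the image of \eqref{eqn-connection} under $\varphi^j$. The matrices $\Delta_j:=N_j-\varphi^j(N)$ then satisfy
$$\Delta_j\equiv\varpi^s\varphi^j(\gamma)\,\Phi_j^{-1}\Delta_{j+1}\Phi_j\bmod\varpi^{m_j}.$$
Since $s\ge1$ and the $m_j$ increase, iterating this congruence yields $\Delta_j\equiv0\bmod\varpi^{m_j}$.
\end{proof}

It remains to control the division by $\ell(y_j)$.

\begin{lemma}\label{lem-eps}
The family $\varphi^{-j}(\epsilon_j^{-1})$, for $j\ge j_0$, is bounded.
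\end{lemma}

\begin{proof}
Choose $\lambda\ge\lambda_f$ with $y,\gamma^{\pm1}\in\bW_\lambda$, and put $\gamma_j:=\prod_{0\le i<j}\varphi^i(\gamma)$. Since $v_\lambda(\varphi^{-i}(x))\ge q^{-i}v_\lambda(x)$, the family $\varphi^{-j}(\gamma_j^{-1})$ is bounded for $v_\lambda$. Put $\kappa_j:=\epsilon_j/\gamma_j$. By \eqref{eqn-eps} and the estimate for $\ell$ in \S\ref{subsec-expand}, there is $C\geq0$, independent of $j$, such that
$$\kappa_{j+1}\equiv\kappa_j\bmod\varpi^{m_j-s}\qquad\text{and}\qquad v_{q^j\lambda}(\kappa_j)\ge-q^j(C+\lambda m_j).$$
Given $j$ and $n\geq0$, let $i$ be the least index in $[j_0,j]$ with $m_i>n+s$, and let $i=j$ if there is none. Then $\kappa_j\equiv\kappa_i\bmod\varpi^{n+1}$ and $m_i\le n+2s+m_{j_0}$. The $n$-th Teichm\"uller coordinate of $\kappa_j$ therefore has valuation at least
$$-q^i(C+\lambda m_i+\lambda n)\ge-q^j(C'+2\lambda n),$$
with $C'$ independent of $j$ and $n$. In other words, $v_{2\lambda}(\varphi^{-j}(\kappa_j))\ge-C'$. As $\bar\kappa_j$ is nonzero and independent of $j$, it follows from \eqref{eqn-inverse} that the $\varphi^{-j}(\kappa_j^{-1})$ are bounded. Finally, $\epsilon_j^{-1}=\kappa_j^{-1}\gamma_j^{-1}$.
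\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-3}$]
By Lemma \ref{lem-formula},
$$N\equiv\varpi^{-m_j}\cdot\varphi^{-j}(\epsilon_j^{-1})\cdot\varphi^{-j}(\ell(\varphi^j(Y)))\cdot Y^{-1}\bmod\varpi^{m_j}.$$
The last three factors are bounded as $j$ varies, by Lemma \ref{lem-eps} and the estimate for $\ell$. Hence there are $\lambda$ and $C$ with $v_\lambda^{(n)}(N)\ge-C-\lambda m_j$ whenever $n<m_j$. For each $n$ we may choose $j$ with $n<m_j\le n+s+m_{j_0}$. So the valuations of the $n$-th Teichm\"uller coordinates of $N$ are bounded below by a linear function of $n$. Thus $N$ is overconvergent, and Tsuzuki's theorem shows that $\rho$ has finite monodromy.
\end{proof}

\section{Towers with a theory of Kisin modules}\label{sec-towers}

In this section we fix a tower $L$ over $K$ and a Frobenius lift $f$, and we prove Theorems \ref{thm-1} and \ref{thm-2}.

\subsection{Generalities on towers}\label{subsec-gen}
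We identify $\bC$ with the tilt of $\mathbb C_K$ and $G$ with $G_L$. Choose a generator $\xi\in\wt A\cap\bW^+$ of the kernel of $\theta:\bW^+\to\O_{\mathbb C_K}$. Put $\xi_n:=\varphi^n(\xi)$, $\theta_n:=\theta\circ\varphi^{-n}$ and $e_n:=v(\bar\xi_n)=q^ne_0$. Then $v_\mu(\xi_n)=\min(e_n,\mu)$. The map $\theta_n$ extends to $\bW_\lambda$ for $\lambda<e_n$, and $v_F(\theta_n(x))\ge v_{e_n}(x)/e_n$. So $\pi_n=\theta_n(u)$ is defined once $e_n>\lambda_f$, and $v_F(\pi_n)=1/e_n$.

Suppose that $L$ is $f$-iterate, and let $n$ be large. Then $K_n:=F_0(\pi_n)$ lies in $L$. It is therefore totally ramified over $F_0$, of degree $e_n$, and $K_n\subset K_{n+1}$. By Lemma \ref{lem-expand}, the ring $\O_{\widehat L}=\theta_n(\wt A\cap\bW^+)$ lies in the closure of $\bigcup_nK_n$. Hence $L=\bigcup_nK_n$. We write $E_n\in\O[u]$ for the Eisenstein polynomial with $\theta_n(E_n)=0$.

We also recall some facts from \cite{FF}. Let $B$ be the ring of Fargues--Fontaine with coefficient field $F$; it is the completion of $\bW^+[1/(p[\bar u])]$ for the $v_\mu$ with $\mu>0$. Let $\wt\R$ be the extended Robba ring, which contains $B$ and $\bW^\dag$. We have $\wt\R^{\varphi=1}=F$ and $\wt\R^{\varphi=\varpi}=B^{\varphi=\varpi}$, and there is an exact sequence
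$$0\longrightarrow Ft\longrightarrow B^{\varphi=\varpi}\xrightarrow{\ \theta\ }\mathbb C_K\longrightarrow0.$$
Here $G_K$ acts on $t$ by the Lubin--Tate character $\chi$ attached to $\varpi$, and $t$ has a simple zero at each $\theta_n$. By Lemma \ref{lem-expand}, the usual Robba ring $\R$ over $F_0$ embeds in $\wt\R$.

\subsection{Constructing Kisin modules}
The following argument is that of \cite{Ki} and \cite[\S\S4.2, 4.4]{CL}, which goes back to \cite{Be08}. We include it because our $f$ is more general.

\begin{prop}\label{prop-construct}
Suppose that $L$ is $f$-iterate, and let $V$ be $F$-crystalline with Hodge--Tate weights in $\{0,\dots,r\}$. Then $V$ is overconvergent over $L$. If $f\in\gs$ and $n_0$ is large, then every $G_L$-stable lattice in $V$ has a Frobenius matrix $\Phi$ such that $\Phi$ and $E_{n_0}^r\Phi^{-1}$ have entries in $\gs$.
\end{prop}

\begin{proof}
Take $n_0$ so large that $e_{n_0}>\lambda_f$, that $E_n$ is defined for $n\ge n_0$, and that $K\subset K_{n_0}$. Let $\mathcal U$ be the open unit disk over $F_0$ if $f\in\gs$, and the annulus $0<v_F(u)\le1/e_{n_0}$ otherwise. For $n\ge n_0$ and $\mu\ge\lambda_f$ we have $v_\mu(E_n)=v_\mu(\xi_n)$. So in this range of radii, $E_n$ has a simple zero at $\theta_n$ and no other zero. In the same way, comparing Newton polygons shows that $\varphi(E_n)$ and $E_{n+1}$ have the same divisor.

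The map $\varphi^{-n}$ identifies the completed local ring of $\mathcal U$ at $E_n$ with the subring $K_n[\![\varphi^{-n}(E_n)]\!]$ of $B_\dR^+$. Let $D$ be the contravariant filtered $\varphi$-module of $V$ over $F_0$ (\cite[\S3.3]{KR}, \cite[\S4.1]{CL}), and put $D_K:=K\otimes_{F_0}D$. Define a vector bundle $\mathcal M\supset\O_{\mathcal U}\otimes_{F_0}D$ by modification at the points $E_n$ for $n\ge n_0$: its completed stalk at $E_n$ is the preimage of $\Fil^0(B_\dR\otimes_KD_K)$ under $\varphi^{-n}\otimes\varphi^{-n}$. It is free by Lazard's theorem. By construction $\varphi^*\mathcal M=\mathcal M$ over $\R$. In the case of the disk, $E_{n_0}^r\mathcal M\subset\varphi^*\mathcal M\subset\mathcal M$.

Now $\wt\R\otimes\mathcal M$ is the modification of $\wt\R\otimes D$ at the points $\theta_n$ by the same lattices. By the crystalline comparison isomorphism, in the form of \cite[Chapter 10]{FF}, this modification is $\wt\R\otimes_FV^\vee$, compatibly with $\varphi$ and $G_L$. (The other embeddings of $F$ give no modification, because $V$ is $F$-crystalline.) Slopes are unchanged by extension from $\R$ to $\wt\R$, and a $\varphi$-module over $\R$ with all slopes zero is \'etale \cite{Ke08}. So $\R\otimes\mathcal M$ has a basis with Frobenius matrix $\Phi\in\GL_d(A^\dag)$. Evaluating this basis on a basis of $V$ gives $P\in\GL_d(\wt\R)$ with $\varphi(P)=\Phi P$ and $\tau(P)=P\rho(\tau)$ for $\tau\in G_L$. There is also $P'\in\GL_d(A^\ur)$ with $\varphi(P')=\Phi P'$, and it is overconvergent by Lemma \ref{lem-reg}. As $P'^{-1}P$ is fixed by $\varphi$, it lies in $\GL_d(F)$. Thus $P$ is an overconvergent period matrix.

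Let $f\in\gs$. By the matrix factorization of \cite[Proposition 6.5]{Ke04}, we may change our basis by an element of $\GL_d(A^\dag[1/p])$ so that it becomes a basis of $\mathcal M$ over the whole disk. The entries of $\Phi$ and of $E_{n_0}^r\Phi^{-1}$ are then bounded functions on the disk, so they lie in $\gs[1/p]$. Given a lattice, Lemma \ref{lem-lattice} provides a further change of basis over $\gs[1/p]$ after which $P\in\GL_d(A^\ur)$. These entries then lie in $\gs[1/p]\cap A=\gs$.
\end{proof}

\subsection{Ordinary representations}\label{subsec-ord}
For nonzero $w\in W_F(\bar k)[1/p]$, put
$$V_w:=\theta^{-1}(Fw)\subset B^{\varphi=\varpi}.$$
Let $\Omega$ be the set of nonzero $w\in W_F(\bar k)$ for which $Fw$ is stable under $G_K$. For $w\in\Omega$, the representation $V_w$ is an extension of an unramified character by $\chi$. On inertia it is the Kummer extension of a point of the Lubin--Tate group whose logarithm spans $Fw$. It is therefore $F$-crystalline, with weights $0$ and $1$. The set $\Omega$ contains $W_F(k)\smallsetminus\{0\}$. If $k$ is finite, it contains an eigenvector of the Frobenius of $\bar k/k$ for every eigenvalue in $\O_F^\times$, and hence an uncountable $F$-linearly independent set.

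Let $\breve K$ be the completed maximal unramified extension of $K$. Replacing $(K,L,k)$ by $(\breve K,L\breve K,\bar k)$ does not change the $\pi_n$, and period matrices remain period matrices. Moreover, if $L\breve K$ is $f$-iterate then so is $L$. Indeed, the Eisenstein polynomial of $\pi_n$ over $W_F(\bar k)$ is fixed by $G_L$, so it has coefficients in $W_F(k)$.

\emph{In \S\S\ref{subsec-ord}--\ref{subsec-crit} we may therefore assume that $k$ is algebraically closed.} Eigenvectors are taken for the action of $G=G_L$.

\begin{lemma}\label{lem-nu}
There is a $\chi^{-1}$-eigenvector $\nu\in[\bar u]\bW^+$ such that $\theta(\nu t/\xi)=\varpi^m$ for some integer $m$.
\end{lemma}

\begin{proof}
Let $M_n$ be the module of $\chi^{-1}$-eigenvectors in $\bW^+/\varpi^n$. We have $M_1\ne0$ by Hilbert's Theorem 90. The cokernel of $M_{n+1}\to M_n$ embeds in $H^1(\Gal(\bE'/\bC^G),\O_{\bE'}\otimes\chi)$, for a finite Galois extension $\bE'$ which trivializes $\chi\bmod\varpi^{n+1}$. This group is killed by the trace of $\O_{\bE'}$, which contains the maximal ideal because the fields are perfect. Starting from a nonzero $\nu_1\in M_1$, we may thus choose $\nu_{n+1}\in M_{n+1}$ lifting $[\bar u^{(q-1)/q^n}]\nu_n$. The elements $[\bar u^{q^{1-n}}]\nu_n$ are compatible, and define an eigenvector $\nu_0\in\bW^+$ with $\bar\nu_0\ne0$.

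As $\nu_0$ is a unit of $\bW^\dag$, we have $\theta_j(\nu_0)\ne0$ for large $j$. Then $\theta([\bar u]\varphi^{-j}(\nu_0)t/\xi)$ is a nonzero element of $\widehat L$. Since $\theta$ maps $\wt A\cap\bW^+$ onto $\O_{\widehat L}$, we may take for $\nu$ a multiple of $[\bar u]\varphi^{-j}(\nu_0)$ by an element of this ring.
\end{proof}

For $w\in F_0$, let $z_w\in\bW[1/p]$ be a solution of
$$\varphi(z_w)-z_w=w\nu/\xi.$$
It is unique up to adding an element of $F$. For $w\in\O$ we may take $z_w\in\bW$, and these integral solutions form a bounded family by Lemma \ref{lem-reg}.

\begin{lemma}\label{lem-cocycle}
For $w\ne0$, the space $V_w$ has a basis $t,x_w$ in which $\tau\in G$ acts by
$$\rho_w(\tau)=\begin{pmatrix}\chi(\tau)&c_w(\tau)\\0&1\end{pmatrix},\qquad c_w(\tau)=\chi(\tau)\tau(z_w)-z_w.$$
\end{lemma}

\begin{proof}
We may assume that $w\in\O$. Put
$$x_w:=tz_w+\sum_{j\ge0}t\,\varphi^j(w\nu/\xi).$$
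The $j$-th term of the sum equals $\varpi^{-j}\varphi^j(w\nu t/\xi)$, so it lies in $B$. Its valuation $v_\mu$ is at least $v_\mu(t)+q^j-\mu$. Hence the sum converges in $B$, and $x_w\in\wt\R$. The equation for $z_w$ gives $\varphi(x_w)=\varpi x_w$, so $x_w\in B^{\varphi=\varpi}$. For large $n$, the map $\theta_n$ kills $tz_w$ and every term with $j\ne n$. Therefore
$$\varpi^{-n}\theta(x_w)=\theta_n(x_w)=\varpi^{-n}\theta(w\nu t/\xi)=\varpi^{m-n}w,$$
and $t,x_w$ is a basis of $V_w$. Each term of the sum is fixed by $G$, so $\tau(x_w)-x_w=c_w(\tau)t$.
\end{proof}

We say that $z\in A^\ur[1/p]$ \emph{splits} $w$ if $z_w-z$ is a $\chi^{-1}$-eigenvector (possibly zero) for some choice of $z_w$. After adding an element of $F$ to $z$, this holds for any given choice. The pairs $(w,z)$ such that $z$ splits $w$ form an $F$-vector space. If $P$ is a period matrix for $\rho_w$ and $P_{i1}\ne0$, then $P_{i1}$ is a $\chi$-eigenvector and $P_{i2}/P_{i1}$ splits $w$.

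\subsection{A criterion for algebraicity}\label{subsec-crit}
Suppose given an overconvergent $\chi$-eigenvector $\omega\in(A^\ur)^\times$. Fix $\lambda\ge\lambda_f$ with $\omega^{\pm1}\in\bW_\lambda$, and then fix $n_1$ with $e_{n_1}>\lambda$. Put
$$\beta:=\omega\,\varphi^{n_1}(\nu/\xi)\in\wt A,\qquad \Psi(x):=\omega\,\varphi(x/\omega).$$
Since $\omega/\varphi(\omega)\in A^\times$, the operator $\Psi$ preserves $A$ and $\wt A$, and \eqref{eqn-shift} holds with $\Psi$ in place of $\varphi$. Thus for $x\in\wt A$ we have
\begin{equation}\label{eqn-Psi}
\pr_1(\Psi^n(x))=\omega\,\varphi^n\bigl(\pr_{n+1}(x)/\omega\bigr).
\end{equation}
This tends weakly to $0$, because $\pr_{n+1}(x)/\omega$ does. We may therefore define an $F$-linear map $H:F_0\to\wt A[1/p]$ by
$$H(w):=\sum_{n\ge0}\sigma^{n_1+n}(w)\,b_n,\qquad b_n:=\pr_1(\Psi^n(\beta)).$$

\begin{lemma}\label{lem-H}
If $z$ splits $w$, then $H(w)=-\pr_1\bigl(\omega(\varphi^{n_1}(z_w)-z)\bigr)$ for the corresponding choice of $z_w$.
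\end{lemma}

\begin{proof}
The element $h:=\omega(\varphi^{n_1}(z_w)-z)$ is fixed by $G$, and
$$\Psi(h)-h=\sigma^{n_1}(w)\beta-\omega(\varphi(z)-z).$$
The last term lies in $A^\ur[1/p]^G=A[1/p]$, which is killed by every $\pr_1\circ\,\Psi^n$. Apply these operators, sum over $n\geq0$, and use that $\pr_1(\Psi^n(h))\to0$.
\end{proof}

\begin{prop}\label{prop-crit}
If $H$ is bounded on a subset of $\O$ with infinite image in $k$, then $L$ is $f$-iterate.
\end{prop}

\begin{proof}
Let $\Sigma$ be such a subset. If $(a_n)$ is a null sequence in $\O$, then
$$\min_{w\in\Sigma}v_F\Bigl(\sum_n\sigma^{n_1+n}(w)a_n\Bigr)=\min_nv_F(a_n),$$
because a nonzero polynomial $\sum\bar a_nX^{q^{n_1+n}}$ has only finitely many roots. Applying this to the coefficients of each $u^{[\alpha]}$ and using Lemma \ref{lem-expand}, we see that the family $(b_n)$ is bounded. By \eqref{eqn-Psi},
$$v_\lambda\bigl(\pr_{n+1}(\beta)/\omega\bigr)=q^{-n}v_{q^n\lambda}(b_n/\omega)\ge-1$$
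for all large $n$. So for every large $j$ we can write $\beta=\beta'+\beta''$, with $\beta'\in A_j$ and $\beta''=\sum_{n>j}\pr_n(\beta)\in\bW_\lambda$.

Fix such a $j$. Put $n:=n_1+j$ and $Q:=\varphi^j(\beta')\in A$. Then
$$\eta:=\xi_nQ=\varphi^j(\omega)\varphi^n(\nu)-\xi_n\varphi^j(\beta'')$$
lies in $\bW_{q^j\lambda}$. We have $q^j\lambda<e_n$ and $\theta_n(\eta)=\theta_{n_1}(\omega)\theta(\nu)\ne0$. Choose a rational number $\mu_0$ with $q^j\lambda<\mu_0<e_n$, and let $\mathcal D$ be the ring of bounded analytic functions over $F_0$ on the annulus $0<v_F(u)\le1/\mu_0$. By Weierstrass preparation, every ideal of $\mathcal D$ is generated by a polynomial. By Lemma \ref{lem-expand},
$$A\cap\bW_{q^j\lambda}\subset\mathcal D\subset\bW_{\mu_0}[1/p].$$
Choose $\alpha$ with $\ell_\alpha(\xi_n)\ne0$. Since $\ell_\alpha$ is $A$-linear, $Q=\ell_\alpha(\eta)/\ell_\alpha(\xi_n)$ lies in the fraction field of $\mathcal D$. Write $Q=Q_1/Q_2$ with $X_1Q_1+X_2Q_2=1$ in $\mathcal D$. Then
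$$Q_2\eta=Q_1\xi_n\qquad\text{and}\qquad\xi_n=Q_2(X_1\eta+X_2\xi_n).$$
The first equation gives $\theta_n(Q_2)=0$. So the kernel of $\theta_n$ on $\mathcal D$ is generated by a monic irreducible polynomial $E$, and $\pi_n$ is algebraic. The second equation shows that $E$ divides $\xi_n$ in $\bW_{\mu_0}[1/p]$.

All roots of $E$ have valuation $1/e_n$. With $c:=v_F(E(0))\ge1$, we thus have $v_\mu(E)=c\min(e_n,\mu)$, and so
$$v_\mu(\xi_n/E)=(1-c)\min(e_n,\mu)\qquad\text{for }\mu>\mu_0.$$
This function is concave only if $c=1$. Hence $E$ is Eisenstein, and $\pi_n$ is a uniformizer of $F_0(\pi_n)$. This holds for all large $n$, as required.
\end{proof}

\subsection{Proof of the main theorems}
In both theorems, $(3)\Rightarrow(1)$ is Proposition \ref{prop-construct} and $(1)\Rightarrow(2)$ is trivial. To prove $(2)\Rightarrow(3)$, we extend scalars to $\bar k$ as in \S\ref{subsec-ord}, so that now $\O=W_F(\bar k)$. The symbols $k$ and $\Omega$ continue to refer to the original field $K$.

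\begin{proof}[Proof of Theorem $\ref{thm-2}$]
By (2) and Corollary \ref{co-period}, the representation $\rho_w$ has an overconvergent period matrix for each nonzero $w\in W_F(k)$. Any one of these provides $\omega$ as in \S\ref{subsec-crit}. Each such $w$ is split by an overconvergent element, so $H(w)\in\bW^\dag$ by Lemma \ref{lem-H}. Thus $W_F(k)$ is the union, over the integers $j\ge\lambda_f$, of the subgroups
$$\{w\in W_F(k)\ :\ v_j(H(w))\ge-j\}.$$
These are closed by Lemma \ref{lem-expand}, so one of them is open by Baire's theorem. As $H$ is $F$-linear, it is bounded on $W_F(k)$. Since $k$ is infinite, Proposition \ref{prop-crit} applies.
\end{proof}

For finite $k$, we replace Baire's theorem by a counting argument.

\begin{lemma}\label{lem-count}
Let $f\in\gs$ and $0\ne a\in\gs[1/p]$. Only countably many nonzero ideals $(\delta)$ of $\gs[1/p]$ satisfy $\delta\mid a\varphi(\delta)$.
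\end{lemma}

\begin{proof}
Since $\varphi$ is finite, $\mathfrak p\mapsto\varphi^{-1}(\mathfrak p)$ is a finite-to-one map on the maximal ideals of $\gs[1/p]$. If $\delta\in\mathfrak p$ and $a\notin\mathfrak p$, then $\delta\in\varphi^{-1}(\mathfrak p)$. So the orbit of a prime divisor of $\delta$ reaches either a divisor of $a$ or a periodic point. It thus suffices to show that there is only one periodic point.

By contraction there is $c\in\varpi\O$ with $f(c)=\sigma(c)$. Then $\varphi^j(u-c)\in(u-c)\cdot(\varpi,u)\gs$ for all $j\ge1$. If $\mathfrak p$ has period $j$, then $\varphi^j$ induces a semilinear endomorphism of the finite extension $\gs[1/p]/\mathfrak p$ of $F_0$. This endomorphism preserves the valuation, which forces $u-c\in\mathfrak p$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-1}$]
By Theorem \ref{thm-2} we may assume that $k$ is finite. Let $\mathfrak N$ be the $\gs[1/p]$-module of $\chi$-eigenvectors in $(A^\ur\cap\bW^+)[1/p]$. It is nonzero by (2) and Corollary \ref{co-period}. Any two of its elements are proportional over $A[1/p]$. So for a suitable $\alpha$ the map $x\mapsto\ell_\alpha(x\nu)$ is injective on $\mathfrak N$, and it takes values in $\gs[1/p]$ by Lemma \ref{lem-expand}. Hence $\mathfrak N$ is free of rank one. Choose a generator $\omega$ which is a unit of $A^\ur$, use it to define $H$, and put $a:=\varphi(\omega)/\omega\in\gs[1/p]$.

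For $\delta\in\gs\smallsetminus\varpi\gs$, let $\Sigma_\delta$ be the $F$-vector space of those $w\in\O[1/p]$ which are split by some $z$ with $\delta\omega z\in\bW^+[1/p]$. Let $w\in\Omega$, and take a period matrix for $\rho_w$ as in Corollary \ref{co-period}. The entries of its first column generate a $\varphi$-stable submodule $\gs[1/p]\,\delta\omega$ of $\mathfrak N$, so that $\delta\mid a\varphi(\delta)$. A suitable $\gs[1/p]$-linear combination of the rows has the form $(\delta\omega,\delta\omega z)$, and this shows that $w\in\Sigma_\delta$. Recall that $\Omega$ contains an uncountable linearly independent set. By Lemma \ref{lem-count}, some $\Sigma_\delta$ has infinite dimension. For this $\delta$, the saturated submodule $\Sigma:=\Sigma_\delta\cap\O$ has infinite image in $\bar k$.

We claim that $H$ is bounded on $\Sigma$. Let $w\in\Sigma$ be nonzero and take $z_w\in\bW$, so that $\rho_w$ has values in $\GL_2(\O_F)$. By the definition of $\Sigma_\delta$, there is a period matrix
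$$P_0=\begin{pmatrix}\delta\omega&\delta\omega z\\0&1\end{pmatrix}$$
for $\rho_w$ with entries in $\bW^+[1/p]$. By Lemma \ref{lem-lattice}, there is $U\in\GL_2(\gs[1/p])$ with $P:=UP_0\in\GL_2(A^\ur)$. The entries of $P$ lie in $\bW^+[1/p]\cap\bW=\bW^+$, and $\det P\in\gs^\times\delta\omega$. So $v(\bar P_{i1})\le v(\bar\delta\bar\omega)$ for some $i$. By \eqref{eqn-inverse}, the element $P_{i2}/P_{i1}$, which splits $w$, lies in a bounded family independent of $w$. The $z_w$ are bounded as well, so the claim follows from Lemma \ref{lem-H}. We conclude by Proposition \ref{prop-crit}.
\end{proof}

\section{Applications}\label{sec-app}

\subsection{The tower determines the lift}
The following may be compared with \cite[Proposition 3.1.3]{CL}, which treats polynomials of degree $p$.

\begin{co}
If a tower $L$ is both $f$-iterate and $g$-iterate, then $f$ and $g$ are isogenous.
\end{co}

\begin{proof}
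By Proposition \ref{prop-construct} and Theorem \ref{thm-3}, it suffices to find $w\in\Omega$ such that $V_w$ has infinite monodromy over $L$. Suppose that there is none, and extend scalars to $\bar k$. Then $\chi(G)$ is finite, so $\chi$ is overconvergent for the lift $u^q$, and \S\ref{subsec-crit} applies to this lift. Each $V_w$ with $w\in\Omega$ is semisimple for $G$. So every $w$ in the $F$-span of $\Omega$, which has infinite dimension, is split by a constant $z\in F$. For integral $w$ and $z_w$, the relation $(\chi-1)z=c_w$ bounds $z$ if $\chi|_G\ne1$, and we may take $z=0$ otherwise. By Lemma \ref{lem-H} and Proposition \ref{prop-crit}, the tower $L$ is $u^q$-iterate, that is, a Kummer tower over some $K_n$. The group of its Galois closure is open in $\Z_p\rtimes\Z_p^\times$, so the conjugates of $G$ generate an open subgroup of $G_{K_n}$. The character $\chi$ then has finite image on this open subgroup, which is absurd.
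\end{proof}

\subsection{Galois towers}
Let $L/K$ be an infinite, totally ramified, strictly APF Galois extension with group $\Gamma$. We take for $\bE$ its norm field, so that $\Gamma$ acts on $\bE$ and on $\wt A$.

\begin{co}\label{co-lift}
Suppose that some representation of $G_K$ has infinite monodromy over $L$ and is overconvergent for $f$. Then $A_f$ is stable under an open subgroup of $\Gamma$, and under all of $\Gamma$ if $q=p$.
\end{co}

\begin{proof}
Let $\rho$ be the representation, $P$ an overconvergent period matrix, and $\tau\in G_K$. Changes of variable in $\gs$ preserve $A^\dag$, so $\tau(A_f)=A_g$ for some Frobenius lift $g$. The matrix $\tau(P)\rho(\tau)^{-1}$ is an overconvergent period matrix for $\rho|_{G_L}$ and $g$. By Theorem \ref{thm-3}, the lifts $f$ and $g$ are isogenous. If $q=p$, then $A_g=A_f$ by Lemma \ref{lem-isog}. In general $\varphi^j(A_f)\subset A_g\subset\varphi^{-j}(A_f)$ for some $j$. A finite separable extension has finitely many subfields, so the orbit of $A_f$ is countable. Its stabilizer is a closed subgroup of countable index, and hence is open.
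\end{proof}

Obstructions to lifting the norm field are therefore obstructions to the overconvergence of each individual representation. For instance, let $K/\Q_p$ be finite and let $\Gamma$ be a $p$-adic Lie group. Berger \cite[Theorem 4.1]{Be14} proves that $\Gamma$ is abelian if its action lifts and commutes with some $f\in\gs$. So if $\Gamma$ has no open abelian subgroup, then no representation of $G_K$ with infinite monodromy over $L$ is overconvergent for any $f\in\gs$. For general $f$ we have the following.

\begin{co}
Let $F=\Q_p$, and suppose that $\Gamma$ is a $p$-adic Lie group of dimension at least two. Then $L$ is not $f$-iterate for any Frobenius lift $f$. In particular, if $k$ is infinite, then for every $f$ there is a two-dimensional crystalline representation of $G_K$ which is not overconvergent over $L$.
\end{co}

\begin{proof}
Suppose that $L$ is $f$-iterate. For large $n$ the group $\Gal(L/K_n)$ is pro-$p$, so $K_{n+1}/K_n$ is cyclic of degree $p$. Let $i_n$ be its ramification break. Since $u^{p-1}$ is not a derivative modulo $p$, the series $f'/p$ is a unit of $A$. Let $c$ be the valuation of its reduction. On the circle $|X|=|\pi_{n+1}|$, the series $f^{\sigma^{-n-1}}(X)-\pi_n$ is the minimal polynomial of $\pi_{n+1}$ times a unit of absolute value one. Computing the different, we get
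$$(p-1)(i_n+1)=e_{n+1}+c\qquad\text{for all }n\ge n_0,$$
with $n_0$ large. So the $i_n$ increase, and consecutive upper breaks of $L/K_{n_0}$ differ by $(i_{n+1}-i_n)/p^{n+1-n_0}=e_{n_0}$. The ramification subgroup of $\Gal(L/K_{n_0})$ with upper number $je_{n_0}$ thus has index $p^{j+O(1)}$. By Sen's theorem \cite{Se}, this index is $p^{j\dim\Gamma+O(1)}$. Hence $\dim\Gamma=1$, a contradiction. The last assertion follows from Theorem \ref{thm-2}.
\end{proof}

\section{Further Questions}

\subsection{Finite residue fields}
Does Theorem \ref{thm-2} hold for representations of $G_K$ when $k$ is finite? Proposition \ref{prop-crit} needs a uniform bound on a set with infinite image in $\bar k$. Finite height supplies such a bound, but we do not see how to obtain it from overconvergence alone.

\subsection{Several variables}
The argument of \S\ref{sec-two} recovers the connection in the direction in which the two Frobenius lifts differ. For unit-root crystals in several variables, it would be interesting to know how many lifts are needed to force the whole connection to be overconvergent.

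\end{document}
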